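\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sets}{\mathsf{Set}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\powset}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ub}{\operatorname{ub}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\node}{\mathtt{node}}
\newcommand{\leaf}{\mathtt{leaf}}

\title{A short construction of image preserving $QW$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Swan's theorem that image preserving
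  $QW$-types exist in Zermelo-Fraenkel set theory without choice. In
  place of a transfinite hierarchy and a proof that it stops, we use a
  set of enumerated ordinals in which upper bounds are given by an
  explicit formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A higher inductive type \cite{hottbook} is generated by operations and
equations simultaneously. A standard example is the type of unordered
countably branching trees, which has a constant $\leaf$, an operation
$\node$ of arity $\omega$, and an equation
\begin{equation*}
  \node(f) = \node(f \circ \pi)
\end{equation*}
for each permutation $\pi$ of $\omega$. It is an instance of the
\emph{$QW$-types} of Fiore, Pitts and Steenkamp \cite{fps20}, which in
the category of sets are the initial algebras of possibly infinitary
equational theories. With the axiom of choice one obtains these as
quotients of sets of terms. Without it, the quotient need not inherit
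the operations, because applying $\node$ to a sequence of equivalence
classes calls for a sequence of representatives.

Blass \cite{blass} proved that a proper class of regular cardinals is
enough to construct all $QW$-types. Using a model of Gitik
\cite{gitik}, he also proved, relative to large cardinals, that $\zf$
alone is not enough. Fiore, Pitts and Steenkamp \cite{fps22} later gave
a construction from the weak choice principle $\mathbf{WISC}$.

Swan \cite[Theorem 5.12]{swan} showed that $\zf$ does suffice when the
equations are \emph{image preserving}, as the ones above are. His proof
adapts Jech's argument that the hereditarily countable sets form a set
\cite{jech}, a result that Holmes \cite{holmes} had extended to
hereditarily small sets. Swan builds a hierarchy of approximations
along all the ordinals, and most of the work goes into showing that it
stops. For this he analyses the transitive closure of each element
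level by level, and so obtains a bound on its rank.

In this paper we prove the same theorem with no convergence argument.
We index the construction by a set of \emph{labels}, where a label is
an ordinal together with an enumeration of it by a fixed set. Any set
of labels indexed by an arity has a strict upper bound, given by a
formula that involves no recursion and does not depend on the
indexing. Each element of our algebra carries a label, namely the
upper bound of the labels of its arguments. The algebra is then a set
because the labels form a set, and closure under the operations is
immediate from its definition.

Two ideas are borrowed. The formula for upper bounds merges a set of
enumerations by listing their values at each point in increasing
order. This device is due to Jech, and it is the inductive step of
\cite[Lemma 5.10]{swan}. Indexing by a well founded set with upper
bounds, in place of a regular cardinal, follows the use of
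\emph{sizes} in \cite{fps22} and by Pitts and Steenkamp \cite{ps21}.
Their sizes are well founded trees, and their existence theorems for
$QW$-types and related algebras assume $\mathbf{WISC}$. Our
contribution is to observe that one application of Jech's device gives
an index set for which neither a choice principle nor an analysis of
ranks is needed.

The proof occupies sections \ref{sec:labels} and \ref{sec:proof}. We
work in $\zf$, taking for granted only well founded recursion and the
fact that a well ordered set is uniquely isomorphic to a unique
ordinal, its order type.

\section{Image preserving $QW$-types}
\label{sec:definitions}

We recall the definitions from \cite[Section 2]{swan}. Functions are
identified with their graphs, and $\im(f)$ denotes the image of $f$.

\begin{defn}
  A \emph{polynomial} is a family of sets $(B_a)_{a \in A}$, called
  \emph{arities}, indexed by a set $A$. A \emph{family of image
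  preserving equations} over it is a family
  $(V_e, a_e, b_e, l_e, r_e)_{e \in E}$, indexed by a set $E$, in which
  $V_e$ is a set, $a_e, b_e \in A$, and the functions
  $l_e \colon B_{a_e} \to V_e$ and $r_e \colon B_{b_e} \to V_e$ satisfy
  $\im(l_e) = \im(r_e)$.
\end{defn}

We fix a polynomial and such a family of equations from now on.

\begin{defn}
  An \emph{algebra} is a set $X$ with a function
  $t \colon \sum_{a \in A} X^{B_a} \to X$ such that
  \begin{equation*}
    t(a_e, u \circ l_e) = t(b_e, u \circ r_e)
    \qquad \text{for all } e \in E \text{ and } u \colon V_e \to X.
  \end{equation*}
  A \emph{homomorphism} $(Y, s) \to (X, t)$ is a function
  $h \colon Y \to X$ with $h(s(a, f)) = t(a, h \circ f)$ for all
  $a \in A$ and $f \colon B_a \to Y$. The \emph{image preserving
  $QW$-type} for these data is an initial algebra, that is, one with
  exactly one homomorphism to each algebra.
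\end{defn}

\begin{example}
  For unordered trees of arity $B$, take $A = \{\leaf, \node\}$ with
  arities $\emptyset$ and $B$. For each permutation $e$ of $B$, take
  $V_e = B$, $a_e = b_e = \node$, $l_e = 1_B$ and $r_e = e$.
\end{example}

\section{Enumerated ordinals}
\label{sec:labels}

We begin with a standard variant of Hartogs' lemma.

\begin{prop}
  \label{prop:hartogs}
  Let $(X_j)_{j \in J}$ be a family of sets indexed by a set. The
  ordinals $\alpha$ that admit a surjection
  $X_j \twoheadrightarrow \alpha$ for some $j \in J$ form a set.
\end{prop}

\begin{proof}
  A surjection $f \colon X_j \twoheadrightarrow \alpha$ gives a
  preorder $\{(x, y) \mid f(x) \leq f(y)\}$ on $X_j$, whose quotient is
  well ordered with order type $\alpha$. All these preorders belong to
  the set $\bigcup_{j \in J} \powset(X_j \times X_j)$, so replacement
  applies.
\end{proof}

Let $\kappa$ be the least ordinal strictly above every ordinal that is
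a surjective image of an arity. Let $K$ be the set of finite sequences
of ordinals below $\kappa$. We write $\xi w$ for the sequence $w$ with
$\xi$ added at the front.

\begin{defn}
  A \emph{label} is a function $p$ with domain $K$ whose image is an
  ordinal. We denote this ordinal by $|p|$, and write $p \prec q$ when
  $|p| < |q|$.
\end{defn}

By proposition \ref{prop:hartogs} applied to $K$, all labels take their
values in a single ordinal. Hence they form a set $P$, on which $\prec$
is well founded.

\begin{defn}
  Let $I \subseteq P$. Put $\alpha := \bigcup_{p \in I} |p|$, and for
  $w \in K$ put $I_w := \{p(w) \mid p \in I\}$. We define a function
  $\ub(I)$ on $K$ by
  \begin{equation*}
    \ub(I)(\xi w) := \text{the $\xi$-th element of $I_w$ in increasing
      order}
  \end{equation*}
  whenever $\xi$ is less than the order type of $I_w$. At all other
  sequences, including the empty one, $\ub(I)$ takes the value
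  $\alpha$.
\end{defn}

\begin{lemma}
  \label{lem:ub}
  If $I \subseteq P$ is a surjective image of an arity, then $\ub(I)$
  is a label and $|\ub(I)| = \bigl(\bigcup_{p \in I} |p|\bigr) + 1$. In
  particular $p \prec \ub(I)$ for every $p \in I$.
\end{lemma}

\begin{proof}
  Each $I_w$ is a surjective image of $I$, hence of an arity, so its
  order type is less than $\kappa$. Every element of $I_w$ is therefore
  of the form $\ub(I)(\xi w)$ with $\xi < \kappa$. It follows that
  \begin{equation*}
    \im(\ub(I)) = \{\alpha\} \cup \bigcup_{w \in K} I_w
    = \{\alpha\} \cup \bigcup_{p \in I} \im(p)
    = \{\alpha\} \cup \alpha = \alpha + 1. \qedhere
  \end{equation*}
\end{proof}

\section{The construction of the initial algebra}
\label{sec:proof}

An element of the initial algebra will be a label paired with an
equivalence class. As is usual in universal algebra, we define the
equivalence by what holds in all algebras.

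\begin{defn}
  Let $a, b \in A$, and let $f$ and $g$ be any functions with domains
  $B_a$ and $B_b$. We write $(a, f) \sim (b, g)$ if $\im(f) = \im(g)$
  and
  \begin{equation*}
    t(a, k \circ f) = t(b, k \circ g)
  \end{equation*}
  for every algebra $(X, t)$ and every function
  $k \colon \im(f) \to X$.
\end{defn}

This is an equivalence relation. The equivalence class $[a, f]$ of
$(a, f)$ is a set by separation, since it is contained in
$\sum_{b \in A} \im(f)^{B_b}$.

\begin{defn}
  A \emph{labelled set} is an ordered pair $x$ whose first component,
  written $\lab(x)$, is a label. If $a \in A$ and $f$ is a function on
  $B_a$ whose values are labelled sets, we put
  \begin{equation*}
    s(a, f) :=
    \bigl(\, \ub(\{\lab(x) \mid x \in \im(f)\}),\; [a, f] \,\bigr).
  \end{equation*}
\end{defn}

Lemma \ref{lem:ub} shows that $s(a, f)$ is a labelled set and that
\begin{equation}
  \label{eq:below}
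  \lab(x) \prec \lab(s(a, f)) \qquad \text{for all } x \in \im(f).
\end{equation}
Since the label of $s(a, f)$ is determined by $\im(f)$, we also have
\begin{equation}
  \label{eq:equal}
  s(a, f) = s(b, g) \iff (a, f) \sim (b, g).
\end{equation}

\begin{defn}
  By recursion on $\prec$ we define, for each $p \in P$, a set of
  labelled sets
  \begin{equation*}
    Q_p := \Bigl\{\, s(a, f) \Bigm| a \in A,\;
    f \colon B_a \to \bigcup_{q \prec p} Q_q,\;
    \lab(s(a, f)) = p \,\Bigr\}.
  \end{equation*}
  We write $Q$ for the set $\bigcup_{p \in P} Q_p$.
\end{defn}

\begin{thm}[Swan]
  \label{thm:main}
  It is provable in $\zf$ that $\sets$ has every image preserving
  $QW$-type.
\end{thm}

\begin{proof}
  We claim that $(Q, s)$ is the required initial algebra.

  \emph{$Q$ is closed under $s$.} Let $f \colon B_a \to Q$ and put
  $p := \lab(s(a, f))$. Each $x \in \im(f)$ lies in $Q_{\lab(x)}$, and
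  $\lab(x) \prec p$ by \eqref{eq:below}. Hence $s(a, f) \in Q_p$.

  \emph{The equations hold.} Let $e \in E$ and $u \colon V_e \to Q$,
  and put $f := u \circ l_e$ and $g := u \circ r_e$. By
  \eqref{eq:equal} we must show $(a_e, f) \sim (b_e, g)$. We have
  $\im(f) = \im(g)$ because $\im(l_e) = \im(r_e)$. Given an algebra
  $(X, t)$ and $k \colon \im(f) \to X$, define $u' \colon V_e \to X$ by
  $u'(v) := k(u(v))$ for $v \in \im(l_e)$, and give it the constant
  value $t(a_e, k \circ f)$ on any remaining variables. As $(X, t)$
  satisfies equation $e$,
  \begin{equation*}
    t(a_e, k \circ f) = t(a_e, u' \circ l_e)
    = t(b_e, u' \circ r_e) = t(b_e, k \circ g).
  \end{equation*}

  \emph{The algebra is initial.} Let $(X, t)$ be an algebra. A
  homomorphism is a function $h \colon Q \to X$ such that
  \begin{equation}
    \label{eq:hom}
    h(x) = t(a, h \circ f) \qquad \text{whenever } x = s(a, f)
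    \text{ with } f \colon B_a \to Q.
  \end{equation}
  Every $x \in Q$ has such a presentation, and by \eqref{eq:below} the
  right hand side only uses $h$ on elements with labels
  $\prec \lab(x)$. Whatever values $h$ takes on those elements, the
  right hand side is the same for all presentations of $x$. Indeed, if
  $s(a, f) = s(b, g)$ then $(a, f) \sim (b, g)$ by \eqref{eq:equal},
  and we may take $k$ to be the restriction of $h$ to $\im(f)$. So
  \eqref{eq:hom} is a definition by well founded recursion, and has
  exactly one solution.
\end{proof}

\section{Ranks and hereditarily small sets}
\label{sec:ranks}

The earlier proofs establish bounds on ranks in order to prove
existence. We did not need these bounds, but they can be read off from
the labels. Define the rank of an element of $Q$ recursively by
\begin{equation*}
  \rk(s(a, f)) := \bigcup_{x \in \im(f)} (\rk(x) + 1).
\end{equation*}
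This is legitimate by \eqref{eq:below} and \eqref{eq:equal}.

\begin{prop}
  For every $x \in Q$, the function $\lab(x)$ is a surjection
  $K \twoheadrightarrow \rk(x) + 1$.
\end{prop}

\begin{proof}
  Let $x = s(a, f)$. By lemma \ref{lem:ub} and induction,
  \begin{equation*}
    |\lab(x)| = \Bigl(\bigcup_{y \in \im(f)} (\rk(y) + 1)\Bigr) + 1
    = \rk(x) + 1. \qedhere
  \end{equation*}
\end{proof}

When $\kappa$ is infinite it is in bijection with $K$, so every rank is
below $\kappa^+$, which is the bound of \cite[Lemma 5.11]{swan}. For
unordered countably branching trees it is $\omega_2$, and this is
optimal if $\omega_1$ is singular \cite[Theorem 6.2]{swan}.

The same calculation gives the theorems of Jech and Holmes, in the form
considered in \cite[Section 3]{swan}. Call a set \emph{hereditarily
small} if it is a surjective image of an arity and, recursively, all
its elements are hereditarily small.

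\begin{cor}
  The hereditarily small sets form a set.
\end{cor}

\begin{proof}
  By lemma \ref{lem:ub} and $\in$-recursion, we can assign a label
  $p_x := \ub(\{p_y \mid y \in x\})$ to each hereditarily small set
  $x$. By induction $|p_x|$ is the successor of the von Neumann rank of
  $x$. These ranks are therefore all below $\bigcup_{p \in P} |p|$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived Swan's theorem from one explicit operation on labels,
with one recursion to build the algebra and one to map out of it. The
proof shares two set theoretic ingredients with
\cite[Sections 4 and 5]{swan}: proposition \ref{prop:hartogs}, and the
listing of sets of ordinals in increasing order. It does without the
hierarchy along all ordinals and the inclusions between its stages, the
transitive closures of elements and the description of rank in terms of
them, the sets $R_n(x)$ of ranks at each depth and their recursively
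defined enumerations $F_{x,n}$, and the cardinal arithmetic that
combines these enumerations.

\subsection{Scope and limitations of the method}

Lemma \ref{lem:ub} does not produce a regular cardinal. To bound a
family of ordinals with it, one would first have to choose a label for
each of them. Our construction never makes such a choice, since each
element comes with its label. For this to be compatible with the
equations, both sides of an equation must receive the same label. That
is the role of image preservation, and it is why the upper bound has to
be a function of a set of labels. The upper bounds in a $W$-type, as
used in \cite{fps22} and \cite{ps21}, depend on how the set is indexed,
and so would distinguish $\node(f)$ from $\node(f \circ \pi)$.

\subsection{A related open problem}

Swan asks whether the theorem holds in $\izf$
\cite[Open Problem 7.2]{swan}. The proof given here does not settle
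this, since the increasing enumeration of $I_w$ and the case
distinction in the definition of $\ub$ rely on excluded middle.

\begin{thebibliography}{FPS22}

\bibitem[Bla83]{blass}
A.~Blass.
\newblock Words, free algebras, and coequalizers.
\newblock \emph{Fundamenta Mathematicae}, 117(2):117--160, 1983.

\bibitem[FPS20]{fps20}
M.~P. Fiore, A.~M. Pitts and S.~C. Steenkamp.
\newblock Constructing infinitary quotient-inductive types.
\newblock In \emph{Foundations of Software Science and Computation
  Structures (FoSSaCS 2020)}. Springer, 2020. arXiv:1911.06899.

\bibitem[FPS22]{fps22}
M.~P. Fiore, A.~M. Pitts and S.~C. Steenkamp.
\newblock Quotients, inductive types, and quotient inductive types.
\newblock \emph{Logical Methods in Computer Science},
  18(2):15:1--15:37, 2022.

\bibitem[Git80]{gitik}
M.~Gitik.
\newblock All uncountable cardinals can be singular.
\newblock \emph{Israel Journal of Mathematics}, 35:61--88, 1980.

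\bibitem[Hol14]{holmes}
M.~R. Holmes.
\newblock On hereditarily small sets in ZF.
\newblock \emph{Mathematical Logic Quarterly}, 60(3):228--229, 2014.

\bibitem[Jec82]{jech}
T.~Jech.
\newblock On hereditarily countable sets.
\newblock \emph{Journal of Symbolic Logic}, 47(1):43--47, 1982.

\bibitem[PS21]{ps21}
A.~M. Pitts and S.~C. Steenkamp.
\newblock Constructing initial algebras using inflationary iteration.
\newblock In \emph{Applied Category Theory (ACT 2021)}.
  arXiv:2105.03252.

\bibitem[Swa22]{swan}
A.~W. Swan.
\newblock A class of higher inductive types in Zermelo-Fraenkel set
  theory.
\newblock \emph{Mathematical Logic Quarterly}, 68(1):118--127, 2022.
  Numbering as in arXiv:2005.14240.

\bibitem[Uni13]{hottbook}
The Univalent Foundations Program.
\newblock \emph{Homotopy Type Theory: Univalent Foundations of
  Mathematics}.
\newblock Institute for Advanced Study, 2013.

\end{thebibliography}

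\end{document}
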